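\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Mark Covariance Function of Gaussian Excursion Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We consider a stationary centered Gaussian random field that is observed only where it exceeds a threshold $t$. Ballani, Kabluchko and Schlather showed that its mark covariance function is positive definite if $t=0$. We prove this for every $t\geq0$, and we show that it fails in general for every $t\leq-1/2$. The transform that maps the covariance of the field to the mark covariance is increasing and convex on $[0,1]$ for all real $t$, as those authors expected. For the mark correlation function, the result at $t=0$ extends neither to negative nor to small positive thresholds.

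\bigskip
{\bf Classification.} Primary: 60G60, 60G15; secondary: 60D05, 42A82

\section{Introduction}
When a spatial quantity is recorded only where it is large, its second-order characteristics become conditional quantities. Ballani, Kabluchko and Schlather \cite{BKS} introduced random marked closed sets to describe such data. They pointed out that a conditional covariance function need not be positive definite, so that it may be unsuitable for kriging.

Their main example is a unit variance Gaussian random field restricted to its excursion set above $t$. Here the mark covariance function and the mark correlation function are transforms $f_t\circ R$ and $g_t\circ R$ of the covariance function $R$ of the field. By \cite[Theorem 3]{BKS}, $f_0$ and $g_0$ are absolutely monotone and therefore preserve positive definiteness. For $t\neq0$, plots in \cite{BKS} suggest the weaker property that $f_t$ is increasing and convex on $[0,1]$. The moments of a truncated bivariate Gaussian distribution are classical \cite{Ros}, and the behaviour of $g_t$ as $t\to\infty$ is given in \cite{MS}, but we know of no result on positive definiteness for $t\neq0$. We prove the following.

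1. For every $t\geq0$, $f_t$ is absolutely monotone. The mark covariance function is then positive definite for every $R$ and in every dimension.

2. For every $t\leq-1/2$, some smooth field has a mark covariance function that is not positive definite.

3. For every $t\in\RR$, $f_t$ is increasing and convex on $[0,1]$.

4. The function $g_t$ is not absolutely monotone if $t<0$, or if $t>0$ is small.

The proof in \cite{BKS} bounds the Taylor coefficients of $f_0$ of order at least 30 and computes the others. We instead write the coefficients as integrals along two branch cuts and compare the two contributions for all $t>0$. The comparison ends with the numerical evaluation of twenty integrals of elementary functions, whose values we list.

Section \ref{sec:pos} contains the main theorem, Section \ref{sec:neg} the results on negative thresholds and on the mark correlation function, and Section \ref{sec:proofs} the proofs.

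\section{Gaussian random fields exceeding $t\geq0$}\label{sec:pos}
Let $Z$ be a continuous stationary centered Gaussian random field in $\RR^d$ with covariance function $R$, where $R(o)=1$, and let $\Xi_t=\{x:Z(x)\geq t\}$. Isotropy is not needed. For a standard Gaussian pair $(Z_1,Z_2)$ with correlation $\rho\in(-1,1]$ put
\[
f_t(\rho)=\mathrm{Cov}(Z_1,Z_2\mid Z_1,Z_2\geq t),\qquad g_t(\rho)=\mathrm{Cor}(Z_1,Z_2\mid Z_1,Z_2\geq t),
\]
and extend both functions continuously to $\rho=-1$. The mark covariance function and the mark correlation function of $(\Xi_t,Z)$ are $f_t\circ R$ and $g_t\circ R$.

Both $f_t$ and $g_t$ are real analytic on $(-1,1)$. By Pringsheim's theorem, such a function is absolutely monotone, i.e., has nonnegative derivatives of all orders on $[0,1)$, if and only if its Taylor coefficients at $0$ are nonnegative. We denote the coefficients of $f_t$ by $c_n=c_n(t)$.

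\begin{theorem}\label{thm:main}
For every $t\geq0$ the function $f_t$ is absolutely monotone.
\end{theorem}

Since all powers of $R$ are positive definite, we obtain the following.

\begin{corollary}
For every $t\geq0$ the mark covariance function of $(\Xi_t,Z)$ is positive definite.
\end{corollary}

Absolute monotonicity is also necessary for such a statement. This is a variant of results of Rudin \cite{Rud} and Herz \cite{Herz}, see also \cite{KW}. We include a short proof of the version we need.

\begin{lemma}\label{lem:conv}
Let $F$ be continuous on $[-1,1]$ and smooth near $0$, with $F^{(n)}(0)<0$ for some $n$. Then in every dimension there is a smooth field $Z$ as above for which $F\circ R$ is not positive definite.
\end{lemma}

\section{Negative thresholds and the mark correlation function}\label{sec:neg}
Let $\varphi$ and $\Psi$ be the density and the tail probability function of the standard Gaussian distribution. Throughout,
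\[
m=\varphi(t)/\Psi(t),\qquad \mu=m-t,\qquad s=1-m\mu,\qquad \delta=\mu^2-s.
\]
Thus $m$ and $s=f_t(1)$ are the mean and the variance of the marks.

\begin{theorem}\label{thm:neg}
Let $t<0$ and $v=\EE[Z_1^2\mid |Z_1|\leq|t|]$. Then, as $n\to\infty$,
\[
c_n=\frac{\varphi(t)}{2\pi n^{3/2}}\Big(a_++(-1)^na_-\cos(2t\sqrt n)+o(1)\Big),\qquad a_+=\frac{\delta}{\Psi(t)},\quad a_-=\frac{t^2+v}{2\Psi(t)-1}.
\]
For $t\leq-1/2$ we have $a_->a_+$. In this case infinitely many $c_n$ are negative, and the mark covariance function of $(\Xi_t,Z)$ is not positive definite in general.
\end{theorem}

The property suggested in \cite[Section 4]{BKS} holds without restriction.

\begin{theorem}\label{thm:convex}
For every $t\in\RR$ the function $f_t$ is increasing and convex on $[0,1]$.
\end{theorem}

As noted in \cite{BKS}, P\'olya's criterion then has the following consequence.

\begin{corollary}
Let $d=1$, and let $R$ be convex on $[0,\infty)$ with limit $0$. Then the mark covariance function of $(\Xi_t,Z)$ is positive definite for every $t\in\RR$.
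\end{corollary}

For the mark correlation function, the threshold $0$ is isolated.

\begin{theorem}\label{thm:cor}
There is $\varepsilon>0$ such that $t=0$ is the only $t<\varepsilon$ for which $g_t$ is absolutely monotone.
\end{theorem}

We do not decide whether $f_t$ is absolutely monotone for $-1/2<t<0$, except where $a_->a_+$. Numerically, $a_-$ and $a_+$ cross near $t=-0.42$. The question for $g_t$ with $t\geq\varepsilon$ also remains open.

\section{Proofs}\label{sec:proofs}
We write $f=f_t$. Let $P=\mathbb{P}(Z_1,Z_2\geq t)$ and
\[
a=\sqrt{\frac{1-\rho}{1+\rho}},\quad \varphi_2=\frac{\e^{-t^2/(1+\rho)}}{2\pi\sqrt{1-\rho^2}},\quad Q=\varphi(t)\Psi(ta),\quad p=\frac{\varphi_2}P,\quad q=\frac QP .
\]
Then $\partial_\rho P=\varphi_2$ and $\partial_\rho Q=t\varphi_2/(1+\rho)$. By \cite[Lemma 1]{BKS}, the conditional mean of $Z_1-t$ is $\nu=(1+\rho)q-t$, and
\begin{equation}\label{f}
f=\rho+(1-\rho^2)p+2\rho tq-(1+\rho)^2q^2,\qquad f'=1-2q\nu+p(\nu^2-f).
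\end{equation}
In particular, $c_0=0$ and $c_1=s^2$. We put $\chi=\delta/s^2$ and $\theta=t\mu$, so that
\begin{equation}\label{par}
m\mu=1-s,\qquad \mu^2=s+\chi s^2,\qquad \theta=1-2s-\chi s^2.
\end{equation}
The next lemma sharpens Sampford's inequality $\delta>0$ \cite{Sam}. It allows us to reduce inequalities in $t$ to elementary inequalities in $s$.

\begin{lemma}\label{lem:chi}
We have $\chi>1.9$ for all $t$, $\chi\leq2.1$ for $t\geq0$, and $\chi>2$ for $t\leq0$. Moreover, $s$ decreases in $t$.
\end{lemma}
\begin{proof}
From $m'=m\mu$ we get $\mu'=-s$, $s'=-m\delta$ and
\[
-\mu\chi'=2-\chi+\chi(3-2\chi)s+2\chi^2s^2 .
\]
Further, $\chi(0)=2.069\ldots$, and $\chi\to2$ as $t\to\infty$ because $\mu=t^{-1}-2t^{-3}+10t^{-5}+O(t^{-7})$.

For $\chi=1.9$ the right-hand side is $0.1-1.52s+7.22s^2>0$. Hence $\chi$ cannot cross $1.9$ upwards, and its limit forces $\chi>1.9$. In particular $s'<0$. For $\chi=2$ the right-hand side is $2s(4s-1)$, which is positive for $t\leq0$ as $s(0)=1-2/\pi$. This gives $\chi>2$ for $t\leq0$. For $\chi=2.1$ it is $-0.1-2.52s+8.82s^2$, which is positive up to some $t_1>0$ and negative afterwards. So $\chi$ cannot reach $2.1$ in $[0,t_1)$, and if it exceeded $2.1$ later it could not return to $2$.
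\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Since $c_n(t)$ is continuous in $t$, we may assume $t>0$. Put $\tau=t^2/2$ and $G=f/(\rho(1+\rho))$.

\paragraph{Analytic continuation.} Let
\[
U=\int_a^\infty\frac{\e^{-\tau y^2}}{1+y^2}\dd y,\qquad V=\int_a^\infty\e^{-\tau y^2}\dd y,\qquad W=\frac VU .
\]
Then $P=\e^{-\tau}U/\pi$ and $q=tW/2$, so that
\begin{equation}\label{G}
G=\frac{1+a^2}2(1+2\tau W)+\frac1{2(1-a^2)}\Big(\frac{a(1+a^2)\e^{-\tau a^2}}U-2\tau W^2\Big).
\end{equation}
The map $\rho\mapsto a$ takes the plane cut along $(-\infty,-1]$ and $[1,\infty)$ onto $\Re a>0$. Substituting $y^2=a^2+v$ gives $U=\e^{-\tau a^2}I/(2a(1+a^2))$, where
\begin{equation}\label{I}
I=\int_0^\infty\e^{-\tau v}\Big(1+\frac v{1+a^2}\Big)^{-1}\Big(1+\frac v{a^2}\Big)^{-1/2}\dd v=\EE\Big(\tau+\frac{\Gamma_1}{1+a^2}+\frac{\Gamma_{1/2}}{a^2}\Big)^{-1}
\end{equation}
with independent gamma variables of shapes $1$ and $1/2$. If $a^2$ is not real, neither is $I$. Hence $U\neq0$, and $G$ is holomorphic in the cut plane.

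We take boundary values from $\Im\rho>0$. On the cuts we write
\[
a=-\ii b,\qquad x=b^2,\qquad u=\frac1\rho=\frac{1-x}{1+x},
\]
with $0<b<1$ on the right cut and $b>1$ on the left cut. Then $U=U_0+\ii U_1$ and $V=V_0+\ii V_1$, where
\[
V_0=\frac{\sqrt{\pi/2}}t,\qquad V_1=\int_0^b\e^{\tau y^2}\dd y,\qquad U_1=\mathrm{p.v.}\!\int_0^b\frac{\e^{\tau y^2}}{1-y^2}\dd y.
\]
Moreover, $U_0=\pi\e^\tau\Psi(t)>0$ for $b<1$ and $U_0=\pi\e^\tau(\Psi(t)-\frac12)<0$ for $b>1$. So $U\neq0$ on the cuts as well.

Let $D=(1,\infty)$ for $b<1$ and $D=(0,1)$ for $b>1$. Then
\[
\e^{-\tau}\Big(U_1-\frac{U_0V_1}{V_0}\Big)=\int_D\frac{b\,\e^{\tau(x-y^2)}}{|y^2-x|}\dd y .
\]
Indeed, both sides agree at $t=0$ and have the $t$-derivative $-\sqrt{2/\pi}\,b\,\e^{\tau(x-1)}U_0$. Let $Y$ have a density proportional to $\e^{-\tau y^2}$ on $D$, and put $W_0=V_0/U_0$. The identity becomes
\begin{equation}\label{eta}
U(W_0-W)=\frac{\ii b\,\e^{\tau x}\eta}{2\tau(1-x)},\qquad \eta=\EE\frac{1-x}{Y^2-x}>0 .
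\end{equation}
Inserting this into \eqref{G}, we obtain on both cuts
\begin{equation}\label{Gcut}
G=\frac{1-x}2(1+2\tau W)-\frac\tau{1+x}\Big(\frac{(1-x)^2}\eta(W_0-W)+W^2\Big).
\end{equation}
Thus $k(u)=\Im G(1/u+\ii0)$ is given by
\begin{equation}\label{k}
k=\frac{jS}{1+x},\quad j=-\tau\Im W=\frac{b\,\e^{\tau x}\eta\,U_0}{2(1-x)|U|^2}>0,\quad S=2\Re W-1+x^2-\frac{(1-x)^2}\eta .
\end{equation}

The following two lemmas are proved in the next subsections.

\begin{lemma}\label{lem:left}
On the left cut, $G\notin[0,\infty)$ and $k\leq0.192$. If $s\geq0.22$, then also
\[
k\leq0.192\Big(0.482+0.302\frac{|u|}{1-|u|}\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:right}
On the right cut, $k>0$. Let $\alpha=\max\{1,(2+t^2)/3\}$ and $X=\alpha x$. For $X\leq2/3$ we have $k\geq\ell$, where
\[
\ell=\frac{m\sqrt x\,(1-X)}{\sqrt{2\pi}\,\alpha(1+x)}\times
\begin{cases}
\e^{0.64X}\big(\delta(1-\frac94X^2)+0.81X-0.315X^2\big),&t\leq1,\\
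\e^{0.58X}\big(0.37s+(0.726+0.42s)X-0.48X^2\big),&t>1.
\end{cases}
\]
\end{lemma}
We put $\ell=0$ for $X>2/3$.

\paragraph{A positive representation.} As $\rho\to\infty$ in the upper half-plane, $a\to-\ii$ and $U=\frac\ii2\e^\tau\log|\rho|+O(1)$. Hence
\[
G\sim t^2\e^{-2\tau}V(-\ii)^2/\log^2|\rho|,
\]
where $V(-\ii)$ lies in the open first quadrant.

As $\rho\to-1$, rotating the path in \eqref{I}, and in the corresponding integral for $V$, by $\pm\pi/4$ shows that $G$ has an asymptotic expansion in integer powers of $1+\rho$, uniformly up to the cut. Its first term can be found on the real axis. The conditional density of $(Z_1-t,Z_2-t)/(1+\rho)$ is proportional to
\begin{equation}\label{dens}
\exp\Big(-t(y_1+y_2)-\frac{1+\rho}{2(1-\rho)}(y_1^2+y_2^2-2\rho y_1y_2)\Big),\qquad y_1,y_2>0,
\end{equation}
and its covariance is $-(1+\rho)/(2t^4)+O((1+\rho)^2)$. Hence $G\sim(1+\rho)^2/(2t^4)$. The mixed term in \eqref{dens} also shows, by monotone likelihood ratios, that $f$ has the sign of $\rho$. So $G>0$ on $(-1,1]$.

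Now follow $\arg G$ around the upper half-plane. It is $0$ on $(-1,1]$. It lies in $(0,\pi)$ on the right cut and on a large semicircle, and it stays in $(0,2\pi)$ on the left cut by Lemma \ref{lem:left}. On a small semicircle around $-1$ it decreases by $2\pi+o(1)$. By the argument principle $G$ has no zeros in the upper half-plane, and by the maximum principle $0\leq\arg G\leq2\pi$ there. Therefore $\Im\sqrt G\geq0$, and Cauchy's formula gives
\[
\frac{\sqrt{G(\rho)}}{1+\rho}=\frac1\pi\int_{-1}^1\frac{\Im\sqrt{G(1/u+\ii0)}}{(1+u)(1-u\rho)}\dd u .
\]
The product $(1-u_1\rho)^{-1}(1-u_2\rho)^{-1}$ is the average of $(1-u\rho)^{-2}$ over $u$ between $u_1$ and $u_2$. So $G/(1+\rho)^2$ is a positive mixture of the functions $(1-u\rho)^{-2}$, $|u|\leq1$.

We can also apply Cauchy's formula to $G/(1+\rho)^2$ itself. This function is $O(\rho^{-2})$ at infinity, so $\int_{-1}^1k(u)(1+u)^{-2}\dd u=0$, and integration by parts yields
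\begin{equation}\label{rep}
f(\rho)=\rho(1+\rho)^3\int_{-1}^1\frac{\omega(u)}{(1-u\rho)^2}\dd u,\qquad \omega(u)=\frac1\pi\int_u^1\frac{k(w)}{(1+w)^2}\dd w .
\end{equation}
A finite signed measure on $[-1,1]$ is determined by its moments. Hence $\omega\geq0$.

Let $\psi_n(u)=u^{n-1}(1+u)^3$. Comparing coefficients in \eqref{rep} gives
\[
s^2=c_1=\int\omega,\qquad c_2=\int(3+2u)\omega,\qquad c_{n+2}=\int\psi_n'\omega\quad(n\geq1).
\]
Thus $c_1,c_2,c_3>0$. For $n\geq2$ we have $\pi n(n+1)c_{n+2}=A_n-B_n$, where
\begin{align*}
A_n&=\pi n(n+1)\int_0^1\psi_n'\omega=n(n+1)\int_0^1u^{n-1}(1+u)k\dd u,\\
B_n&=-\pi n(n+1)\int_{-1}^0\psi_n'\omega=-n(n+1)\int_{-1}^0u^{n-1}(1+u)k\dd u .
\end{align*}
It remains to show $A_n>B_n$.

\paragraph{Upper bounds for $B_n$.} We claim:
\begin{itemize}
\item[(a)] $B_2\leq4.72s^2$, $B_3\leq5.12s^2$, $B_n\leq3.4s^2$ for $n\geq4$, and $B_n\leq1.8s^2$ for odd $n\geq9$;
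\item[(b)] $B_n\leq0.192$ for even $n$;
\item[(c)] $B_2\leq0.038+2.357s^2$ and $B_2\leq0.153$;
\item[(d)] $B_3+A_3/6\leq2.75(s/2-s^2)\leq0.172$, and $B_5,B_7\leq0.212$.
\end{itemize}
Put $v=1+u$ and $H_n(v)=v^3(1-v)_+^{n-1}$, so that $-\psi_n'=(-1)^nH_n'$ for $u<0$.

For (a), note that $H_{n+1}(v)=\int_0^1nr^{n+2}H_n(v/r)\dd r$. Hence both sequences $n(n+1)\sup(\pm H_n')$ are nonincreasing. For $n=2,3,4,5,9$, the number $n(n+1)\sup((-1)^nH_n')$ is at most $1.5$, $1.627$, $1.074$, $0.851$, $0.569$, respectively; the critical points solve a quadratic equation. Now use $\omega\geq0$ and $\int\omega=s^2$.

Claim (b) is immediate from Lemma \ref{lem:left}.

For (c), the tangent to $H_2$ at $1/4$ is $v/8-5/256$, and it lies below $H_2$ on $[1/4,v_1]$, where $v_1=(1+\sqrt6)/4$. Let $H$ be the difference on this interval and $0$ elsewhere. Then $H_2'\leq1/8+H'$, and integration by parts gives
\[
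B_2\leq\frac{3\pi}4s^2+6\int_{1/4}^{v_1}\frac{Hk}{v^2}\dd v,\qquad \int_{1/4}^{v_1}\frac H{v^2}\dd v=0.0327\ldots
\]
With $k\leq0.192$ this proves the first bound, and also the second if $s\leq0.22$. If $s\geq0.22$, we use the last bound of Lemma \ref{lem:left} for $|u|\leq0.6$ and obtain
\[
B_2\leq0.192\,(0.648\cdot0.482+0.432\cdot0.302+0.352)<0.153.
\]

For (d), let $h=4(1-u)^{-2}-1$. Since $f(1)=s$, \eqref{rep} gives $\int h\omega=s/2-s^2\leq1/16$. On $(-1,0)$ we have $h\geq\frac{11}4v^2$, and $-\psi_n'\leq(\frac{n-2}{n+2})^{n-2}v^2$ for odd $n$. Hence
\[
B_n\leq\frac{4\pi}{11}n(n+1)\Big(\frac{n-2}{n+2}\Big)^{n-2}\Big(\frac s2-s^2-\int_0^1h\omega\Big).
\]
On $(0,1)$ we have
\[
\frac h{\psi_3'}=\frac{3-u}{u(1-u)\cdot(1-u^2)(2+5u)}\geq\frac2{0.25\cdot3.4}>2.3,
\]
and (d) follows.

\paragraph{Lower bounds for $A_n$.} By Lemma \ref{lem:right}, $A_n$ is at least
\begin{equation}\label{L}
L_n=\int_0^1\frac\ell x\;n(n+1)u^{n-1}(1-u)\dd u=4n(n+1)\int_0^1\frac{(1-x)^{n-1}}{(1+x)^{n+2}}\,\ell\dd x .
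\end{equation}
The first integral is the mean of $\ell/x$ under the beta distribution with parameters $(n,2)$. We abbreviate
\[
w_n(X,\alpha)=\frac{4n(n+1)}{\sqrt{2\pi}}\sqrt X(1-X)\frac{(1-X/\alpha)^{n-1}}{(1+X/\alpha)^{n+3}} .
\]
The integrals tabulated below have analytic integrands after the substitution $X=\frac23y^2$. They were evaluated by Gauss--Legendre quadrature and rounded down.

\emph{The case $t\leq1$.} Here $0.199<s<0.364$. We have $L_n=m(\delta J_n+K_n)$, where
\[
J_n=\int_0^{2/3}w_n(X,1)\e^{0.64X}(1-\tfrac94X^2)\dd X,\quad K_n=\int_0^{2/3}w_n(X,1)\e^{0.64X}(0.81X-0.315X^2)\dd X.
\]
By Lemma \ref{lem:chi}, $m^2\delta\geq1.9s(1-s)^2/(1+1.9s)\geq0.165$; the middle term is log-concave, so it suffices to check the endpoints. Hence $L_n\geq2\sqrt{0.165J_nK_n}$, and we obtain these lower bounds:
\[
\begin{array}{c|cccc}
n&2&3&4&6\\\hline
J_n&0.446&0.63&0.79&1.05\\
K_n&0.081&0.088&0.089&0.085\\
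L_n&0.154&0.19&0.215&0.24
\end{array}
\]
Since $\delta>0.075$,
\[
x\,\partial_x\log(\ell/x)\leq-\tfrac12-1.36x+\frac x{x+0.093}<0 .
\]
So $\ell/x$ increases in $u$, and $L_n$ increases in $n$. Now $A_n>B_n$ follows from (c) for $n=2$, from (b) for even $n\geq4$, from (d) for $n=3,5,7$, and from (a) for odd $n\geq9$.

\emph{The case $t>1$.} Here $s<0.2$, and \eqref{par} gives
\begin{equation}\label{N}
3\alpha\mu^2=N:=1-2s+s^2(2+\chi s)^2 .
\end{equation}
We have $L_n=s^2MI_n$, where $M=m\alpha^{-5/2}s^{-2}=(1-s)(1+\chi s)^2(3/N)^{5/2}$ and
\[
I_n=\int_0^{2/3}w_n(X,\alpha)\,\e^{0.58X}\big(0.37s+(0.726+0.42s)X-0.48X^2\big)\dd X .
\]
The integral $I_n$ increases in $\alpha$ and $s$. On an interval of values of $t$ we therefore bound it by taking $\alpha$ at the left end and $s$ at the right end. The factor $M$ increases in $\chi$. For $\chi=1.9$, the function $(1-s)(1+\chi s)^2$ increases in $s$ and $N$ is convex in $s$, so $M$ is also bounded below by values at the endpoints. This gives the lower bounds in the four middle columns:
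\[
\begin{array}{c|cccc|cc}
t&s&M&I_2&I_3&r_2&r_3\\\hline
{[1,1.2]}&0.177&36.8&0.106&0.126&3.6&4.4\\
{[1.2,1.5]}&0.149&36.0&0.121&0.148&4.1&5.12\\
{[1.5,1.8]}&0.126&33.5&0.151&0.195&4.72&5.12\\
{[1.8,2.5]}&0.088&28.1&0.174&0.238&4.72&5.12\\
{[2.5,4]}&0.046&21.7&0.235&0.359&4.72&5.12\\
{[4,\infty)}&0&15.5&0.318&0.557&4.72&5.12
\end{array}
\]
The numbers $r_n$ are such that $A_n>r_ns^2$ implies $A_n>B_n$. The entries $3.6$ and $4.1$ come from (c), the entry $4.4$ from (d), and the others from (a). In every row $MI_n>r_n$, which settles $n=2,3$.

For $n\geq4$ we show that $\ell/x-3.4s^2$ changes sign only once. For $X\geq1/3$ the function $\ell/x$ is nonincreasing in $X$, because $\sqrt X(1-X)$, $\e^{0.58X}/X$ and $\e^{0.58X}(0.726+0.42s-0.48X)$ decrease on $[1/3,2/3]$. For $X\leq1/3$ we use $m^2/\alpha=3(1-s)^2/N>2.25$ and the inequality of arithmetic and geometric means:
\[
\frac\ell x\geq\frac{1.5}{\sqrt{2\pi}}\cdot0.6\cdot2\sqrt{0.37\cdot0.566\,s}>0.32\sqrt s>3.4s^2 .
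\]
So the only sign change, at some $u_0$, is from negative to positive as $u$ increases. Therefore
\[
\int_0^1u^{n-1}(1-u)\Big(\frac\ell x-3.4s^2\Big)\dd u\geq u_0^{n-3}\,\frac{L_3-3.4s^2}{12}>0 .
\]
By \eqref{L} and (a), $A_n>3.4s^2\geq B_n$. \qed

\subsection{Proof of Lemma \ref{lem:left}}
Fix $x>1$. Put $y=\tau(x-1)$ and $\zeta=1-y-\tau W$, so that $\Im\zeta=j>0$.

\paragraph{Two quadratic relations.} We have $\partial_\tau U=U-V$ and $2\tau\partial_\tau V=-a\e^{\tau x}-V$. With \eqref{eta} this gives
\[
\tau\partial_\tau W=\tau W^2-(\tau+\tfrac12)W-\frac y\eta(W_0-W).
\]
In terms of $\zeta$, this equation and \eqref{Gcut} read
\begin{equation}\label{quad}
-\tau\partial_\tau\zeta=\zeta^2+b_1\zeta+\tfrac32-\Delta,\qquad -\tau(1+x)G=\zeta^2+b_2\zeta+1+(x-1)\Delta,
\end{equation}
with real $b_1,b_2$ and
\[
\Delta=\frac y\eta(y-1+\tau W_0)-\Pi(y),\qquad \Pi(y)=y^2+(\tau-\tfrac32)y-\tau .
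\]
We claim that $\Delta>0$. The variable $\xi=\tau(1-Y^2)$ has a density proportional to $\e^\xi(\tau-\xi)^{-1/2}$ on $(0,\tau)$. We have $\eta=\EE[y/(y+\xi)]$ and $\EE[\tau-\xi]=\frac12+\tau W_0$. Therefore $y-1+\tau W_0=\EE[(\Pi(y)-\Pi(-\xi))/(y+\xi)]$, and
\[
\frac{\eta\Delta}y=-\EE\frac{\Pi(-\xi)}{y+\xi}=\EE\frac{\xi(\tau-\xi)}{(y+\xi)^2}>0 .
\]
The last equality is an integration by parts, since $(\xi\e^\xi\sqrt{\tau-\xi})'=-\Pi(-\xi)\e^\xi/\sqrt{\tau-\xi}$.

\paragraph{The bound $|\zeta|\leq1$.} We use a boundary maximum argument in the manner of Julia's and Jack's lemmas \cite{Jack}, with $\tau$ as the complex variable. We have $\zeta=1+\tau\partial_\tau I/I$, where $I$ is the integral \eqref{I} with $a^2=-x$, taken along a ray in the fourth quadrant. Rotating the ray continues $I$ to a neighbourhood of the sector $0\leq\arg\tau\leq\pi$. For $0<\arg\tau\leq\pi$,
\[
I=\EE\big(\tau-\Gamma_1/(x-1)-\Gamma_{1/2}/x\big)^{-1}\neq0 .
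\]
So $\zeta$ is holomorphic on this sector, and $0<\zeta<1$ for $\tau<0$. As $\tau\to0$ we have $\zeta\to1$, because $I(0)\neq0$ and $\tau\partial_\tau I=O(|\tau|^{1/2})$. As $\tau\to\infty$ we have $\zeta\to0$ by Watson's lemma. The minimum principle gives $\Im\zeta>0$ in the upper half-plane.

Suppose that $K=\sup|\zeta|>1$. Then $\zeta(\tau_0)=K\e^{\ii\phi}$ for some $\tau_0>0$ and $\phi\in(0,\pi)$. By \eqref{quad}, at $\tau_0$,
\[
\Im\frac{\tau\zeta'}\zeta=\Big(\frac{3/2-\Delta}K-K\Big)\sin\phi\leq\frac12\sin\phi .
\]
The function $\Lambda=2-\zeta/K-K/\zeta$ has no zeros, has nonnegative imaginary part, and is negative for $\tau<0$. Hence the bounded harmonic function $\arg\Lambda-\arg\tau$ is nonnegative. It vanishes at $\tau_0$, so its inner normal derivative there is nonnegative. This means
\[
1\leq\Re\frac{\tau\Lambda'}\Lambda=\frac{2\sin\phi\,\Im(\tau\zeta'/\zeta)}{2-2\cos\phi}\leq\frac{1+\cos\phi}2,
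\]
a contradiction. Thus $|\zeta|\leq1$, and in particular $j\leq1$.

If $G\in[0,\infty)$, then by \eqref{quad} $\zeta$ is a nonreal root of a real monic quadratic polynomial with constant term greater than $1$. This contradicts $|\zeta|\leq1$.

\paragraph{Monotonicity in $\tau$.} We show that $|U|^2$ is the Laplace transform of a positive function, in analogy with Nicholson's formula for Bessel functions. We have
\[
\partial_\tau(\e^{-2\tau}|U|^2)=-2\e^{-2\tau}(U_0V_0+U_1V_1),\qquad U_0V_0=-\frac\pi4\int_0^1\frac{\e^{\tau r}}{\sqrt{1-r}}\dd r .
\]
Write $U_1V_1$ as an integral over $[0,b]^2$, and use polar coordinates with squared radius $r$ and angle $\phi$. The factor multiplying $\e^{\tau r}\dd r$ is
\[
h(r)=\frac12\,\mathrm{p.v.}\!\int\frac{\mathrm{d}\phi}{1-r\cos^2\phi},
\]
where $\phi$ runs over the arc inside the square. It equals $\pi/(4\sqrt{1-r})$ for $r<1$, which cancels $U_0V_0$, and it vanishes for $1<r<x$. For $x<r<2x$, the substitution $\tan\phi$ gives
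\[
h(r)=\frac1{4\sqrt{r-1}}\log\Big|\frac{d_1+d_2}{d_1-d_2}\Big|,\qquad d_1=(2-r/x)\sqrt{r-1},\quad d_2=(2-r)\sqrt{r/x-1},
\]
which has the sign of $2-r$. Hence $h(r)/(2-r)$ is nonnegative and integrable, and
\[
\e^{-2\tau}(U_0^2+U_1^2)=\int_x^{2x}\e^{\tau(r-2)}\frac{2h(r)}{2-r}\dd r+C .
\]
Both sides are entire in $\tau$. The left-hand side is $\e^{-2\tau}U(2U_0-U)$. It tends to $0$ as $\tau\to\ii\infty$, because $I\to0$ and $U_0$ stays bounded. The Riemann--Lebesgue lemma gives $C=0$.

So $\log|U|^2$ is convex in $\tau$. Its derivative is $2-2\Re W$, hence $\Re W$ decreases in $\tau$. Also $\eta$ decreases, because $Y$ decreases stochastically. By \eqref{k}, $S$ is at most its limit $S_0$ at $\tau=0$.

\paragraph{The limit $\tau=0$.} Put $b=\coth L$. At $\tau=0$ we have $\Re W=b/L-\pi/(2L^2)$ and $\eta=(x-1)L/b$. With $z=2L$, the expression $4L^2\sinh^4\!L\,(0.192(1+x)-S_0)$ equals
\[
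0.096z^2\cosh z\,(\cosh z-1)+\pi(\cosh z-1)^2-z\sinh z\,(\cosh z-2)-z^2\cosh z .
\]
This even function is $O(z^4)$, and for even $n\geq4$ its coefficient of $z^n/n!$ is
\[
2^{n-3}\big(0.096n(n-1)-2n+4\pi\big)-1.096n(n-1)+2n-2\pi .
\]
For $n=4,6,8$ this exceeds $0.001$, $0.4$, $10$. For $n\geq10$ it is positive because the bracket exceeds $1$. Hence $S\leq S_0\leq0.192(1+x)$, and $k\leq0.192j\leq0.192$.

Finally, Jensen's inequality gives $\eta\geq(x-1)/(x-\frac13)$ at $\tau=0$. Since $\Re W$ decreases,
\[
1-\Re\zeta=\tau(\Re W+x-1)\leq\frac\tau2\Big(S_0+\frac23(x-1)\Big)\leq t^2\Big(0.096+0.4294\frac{|u|}{1-|u|}\Big).
\]
If $s\geq0.22$, then $t^2=\theta^2/\mu^2\leq0.703$ by \eqref{par} and Lemma \ref{lem:chi}. The last assertion now follows from $j\leq\sqrt2-\Re\zeta$. \qed

\subsection{Proof of Lemma \ref{lem:right}}
Let $0<x<1$ and $\phi=\arg U$. Put $\kappa=U_0^{-2}=2m^2/\pi$, so that $\tan^2\phi=\kappa U_1^2$. Let $\langle\cdot\rangle$ denote the mean under the density proportional to $\e^{\tau y^2}/(1-y^2)$ on $(0,b)$, and let $\beta=\langle y^2\rangle=1-V_1/U_1$. Since $W_0=m/t$,
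\[
\theta\Re W=1-s-(\mu^2+\theta\beta)\sin^2\phi .
\]
Integration by parts gives $\EE Y^{-2}=\theta$ and $\EE Y^{-4}=\theta\gamma$, where
\begin{equation}\label{gamma}
\gamma=\frac{1-s-\theta^2}{3\mu^2}=1-s-\frac{(1+\chi)s}{3(1+\chi s)}-\frac{\chi s^2}3 .
\end{equation}
By Jensen's inequality, $\gamma\geq\theta$ and $\eta\geq\theta(1-x)/(1-\gamma x)$. Hence \eqref{k} yields
\begin{equation}\label{jS}
j\geq\frac{\theta mb\,\e^{\tau x}\cos^2\phi}{\sqrt{2\pi}(1-\gamma x)},\qquad
\theta S\geq\delta+(1+\gamma)x-(\gamma-\theta)x^2-2(\mu^2+\theta\beta)\sin^2\phi .
\end{equation}

\paragraph{Positivity.} We have $2\mu^2=\delta+1-\theta$, and therefore $t^2(1-\theta)\leq2\theta^2\leq2\theta$. Using this and $\gamma\geq\theta$ in \eqref{jS}, we get
\[
\frac{\theta S}{\cos^2\phi}\geq\delta+(1+\theta)x-\kappa(1-\theta)U_1^2E,\qquad E=1-x-t^2(x-\beta).
\]
We claim that $U_1^2E\leq x$, and we may assume $E>0$. Integration by parts and Jensen's inequality give
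\[
3\beta-x=\Big\langle y^2(x-y^2)\Big(t^2+\frac2{1-y^2}\Big)\Big\rangle\leq t^2\beta(x-\beta)+2x\beta\leq(1+x)\beta .
\]
So $x-\beta\geq(1-x)\beta$, and $E\leq(1-x)\e^{-t^2\beta}$. Moreover, $\operatorname{artanh}b=U_1\langle\e^{-\tau y^2}\rangle\geq U_1\e^{-\tau\beta}$. Hence $U_1^2E\leq(1-x)\operatorname{artanh}^2b\leq x$, as claimed. Since
\[
\delta+1+\theta=2(1-s)>\tfrac4\pi(1-s)^2\geq\kappa(1-\theta),
\]
we conclude that $S>0$ and $k>0$.

\paragraph{The lower bound.} Let $X\leq2/3$. The function
\[
\log\big((1-\alpha y^2)^{-3/2}(1-y^2)\e^{-\tau y^2}\big)
\]
has nonnegative Taylor coefficients, so it is nonnegative and increasing on $(0,b)$. Comparison with the weight $(1-\alpha y^2)^{-3/2}$ therefore gives
\[
U_1^2\leq\frac x{1-X},\qquad \alpha\beta\leq1-\sqrt{\frac{1-X}X}\arcsin\sqrt X\leq\frac X3+\frac{X^2}4 .
\]
The middle term is $X/3+2X^2/15+\cdots$ with positive coefficients, so the last inequality need only be checked at $X=2/3$.

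Put $\hat\kappa=\kappa/\alpha-1$ and $\hat t=t/(\alpha\mu)$. Then $\hat t\leq3$, since $t^2(1-\theta)\leq2\theta$. The bound for $U_1$ gives $\cos^2\phi\geq(1-X)/(1+\hat\kappa X)$, and \eqref{jS} yields
\[
k\geq\frac{m\sqrt x(1-X)}{\sqrt{2\pi}(1+x)}\,\e^{\lambda x}\,\theta S,\qquad \theta S\geq F(x):=\delta+Bx-C(X)x^2,
\]
where
\[
\lambda=\tau+\gamma+\alpha-\kappa,\qquad B=1+\gamma-\tfrac4\pi(1-s)^2,
\]
\[
C(X)=\gamma-\theta+\tfrac4\pi(1-s)^2\alpha H(X),\qquad H(X)=\frac{\hat t(1/3+X/4)-\hat\kappa}{1+\hat\kappa X}.
\]
The function $H$ increases, because $\hat\kappa(\hat t/3-\hat\kappa)\leq\hat t^2/36\leq\hat t/4$. We estimate the constants by \eqref{par} and Lemma \ref{lem:chi}. First,
\begin{equation}\label{lam}
\mu^2(\lambda-\alpha)=\tfrac13(1-s)+\tfrac16\theta^2-\tfrac2\pi(1-s)^2 .
\end{equation}
Second, \eqref{gamma} decreases in $\chi$, so
\[
B\geq2-\frac4\pi+s\,b_0(s),\qquad b_0(s)=\frac8\pi-1-\frac{3.1}{3+6.3s}-\Big(0.7+\frac4\pi\Big)s .
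\]
Here $b_0$ is concave, and so is $sb_0(s)$ for $s\geq0.1$. Checking endpoints gives $B\geq0.726+0.42s$ for $s\leq0.2$, and $B\geq0.81$ for $0.199\leq s\leq0.364$.

\emph{The case $t>1$.} Here $s<0.2$, and $N\geq0.81$ in \eqref{N}. Hence $\alpha\delta=N\chi s/(3+3\chi s)\geq0.37s$. By \eqref{lam} and \eqref{N},
\[
\mu^2(\lambda-0.58\alpha)\geq0.0033-0.007s-0.11s^2+1.4s^3>0 .
\]
The inequality $H(2/3)\leq3/8$ is equivalent to $4\theta+\frac73N\leq\frac{20}\pi(1-s)^2$. It holds because
\[
4\theta+\tfrac73N=\tfrac{19}3(1-2s)+s^2\big(\tfrac73(2+\chi s)^2-4\chi\big)\leq\tfrac{19}3(1-s)^2 .
\]
Finally, $\gamma-\theta\leq0.6s$ by \eqref{gamma}, so $C(X)/\alpha\leq0.6s+\frac3{2\pi}(1-s)^2\leq0.48$. This proves $k\geq\ell$.

\emph{The case $t\leq1$.} Here $\alpha=1$ and $0.199<s<0.364$. By \eqref{lam}, $\mu^2(\lambda-0.64)$ increases in $\chi$, and so it is at least $-0.1367+0.633s+0.08s^2+1.26s^3>0$. Since $C$ increases,
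\[
F(x)\geq\delta(1-\tfrac94x^2)+0.81x(1-\tfrac32x)+\tfrac94x^2F(\tfrac23).
\]
It remains to show $F(2/3)\geq0.4$. We have
\[
F(\tfrac23)=\delta+\tfrac23s+\tfrac29\gamma+\tfrac49\theta-\frac16\cdot\frac{8(1-s)-\pi}{(1-s)/\mu^2+\pi/(4-4s)} .
\]
The last fraction is at most $1$. Indeed, for $\chi=2.1$ its denominator minus its numerator is convex in $s$. At $s=0.28$ this difference exceeds $0.09$ and has slope in $(-0.7,0)$, so it is positive on our interval. Using $\gamma\geq\frac4\pi(1-s)^2-0.19$ and $\chi\geq1.9$, we obtain
\[
F(\tfrac23)\geq0.518-0.789s+1.338s^2>0.4 .
\]
This completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:conv}}
Let $R_N(r)=N^{-1}\sum_{i=1}^N\cos(\lambda_ir)$ with rationally independent $\lambda_i$. By equidistribution, the Fourier--Bohr coefficient of $F\circ R_N$ at $\lambda_1+\dots+\lambda_n$ is
\[
\EE\Big[F\Big(\frac1N\sum_{i=1}^N\cos\Theta_i\Big)\prod_{i=1}^n\cos\Theta_i\Big],
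\]
with independent uniform angles $\Theta_i$. Outside an event of exponentially small probability, $N^{-1}\sum_{i>n}\cos\Theta_i$ is close to $0$. Integration by parts in $\Theta_1,\dots,\Theta_n$ then shows that the coefficient is $(2N)^{-n}(F^{(n)}(0)+o(1))$. So $F\circ R_N$ is not positive definite for large $N$. Since positive definiteness passes to pointwise limits, we can take $R(h)=\e^{-\varepsilon\|h\|^2}R_N(h_1)$ with a small $\varepsilon>0$. \qed

\subsection{Proof of Theorem \ref{thm:neg}}
Mehler's formula gives
\[
\varphi_2=\varphi(t)^2\sum_{n\geq0}\mathrm{He}_n(t)^2\frac{\rho^n}{n!},\qquad Q=Q(0)+\varphi(t)^2\sum_{n\geq1}\mathrm{He}_{n-1}(t)\mathrm{He}_n(t)\frac{\rho^n}{n!}.
\]
The Hermite polynomials satisfy
\[
\mathrm{He}_n(t)^2/n!=\sqrt{2/(\pi n)}\,\e^{t^2/2}\big(\cos^2(t\sqrt n-n\pi/2)+o(1)\big),
\]
see \cite[Section 8.22]{Sze}. So the coefficients of $Q$ are $O(1/n)$, and those of $\varphi_2$ are
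\[
\frac{\varphi(t)}{2\pi\sqrt n}\big(1+(-1)^n\cos(2t\sqrt n)+o(1)\big).
\]

Let $\mathcal A$ be the algebra of power series with coefficients $O(n^{-3/2})$. It contains $P$, $P\nu$ and $P(f+\nu^2)$, because their derivatives are $\varphi_2$, $Q$ and $P$. Write $P=\Psi(t)^2(1+h)$. The coefficients of $h$ are nonnegative, and $h(1)=1/\Psi(t)-1<1$. The $n$th coefficient of $h^i$ is $O(i^{5/2}h(1)^in^{-3/2})$, since in each of its terms one factor has index at least $n/i$. Hence $1/P\in\mathcal A$.

By \eqref{f}, $f'=1-2Q\nu/P+A\varphi_2$ with $A=(\nu^2-f)/P\in\mathcal A$. The second term has coefficients $o(n^{-1/2})$. In the third, the coefficients of $A$ with index above $n/2$ contribute $O(1/n)$, and dominated convergence applies to the others. This gives the expansion with $a_\pm=A(\pm1)$. At $\rho=1$ we have $(P,\nu,f)=(\Psi(t),\mu,s)$, and at $\rho=-1$ we have $(P,\nu,f)=(2\Psi(t)-1,-t,-v)$.

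Let $T=-t\geq1/2$ and $\Psi=\Psi(t)$. The inequality $a_->a_+$ is equivalent to
\[
\frac{T^2(1-\Psi)+v\Psi}{2\Psi-1}>3mT+2m^2-1 .
\]
The right-hand side has $T$-derivative $3m-m\mu(3T+4m)$, which is negative as $\mu>1$. So it is at most its value at $T=1/2$, which is less than $0.283$. For $T\geq1$ the left-hand side is at least $v>0.29$. For $1/2\leq T\leq1$ we have $T/(2\Psi-1)>1.3$ and $v\Psi/(2\Psi-1)>0.08\cdot1.23$ by monotonicity, and $T(1-\Psi)>0.154$ by log-concavity. So the left-hand side again exceeds $0.29$.

Since $\liminf(-1)^n\cos(2t\sqrt n)=-1$, infinitely many $c_n$ are negative, and Lemma \ref{lem:conv} applies. \qed

\subsection{Proof of Theorem \ref{thm:convex}}
By Theorem \ref{thm:main} we may assume $T=-t>0$. Since $f'(0)=s^2$, it suffices to prove $f''\geq0$ on $[0,1)$. Put
\[
w=q\nu,\qquad n=\frac{\nu^2}{1+\rho}\geq w,\qquad z=\frac{q^2}p,\qquad d=1-\frac f{\nu^2}.
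\]
Differentiating \eqref{f} gives
\begin{align}
\frac{f''}p&=2n+6w-1-2z-2p\nu^2+d\nu^2\Big(\frac\rho{1-\rho^2}+\frac{T^2}{(1+\rho)^2}-2p\Big)\label{f2a}\\
&=(n+w-1)(n+3-3w)+2(1-z)(1-2p\nu^2)+\frac{\rho\,d\nu^2}{1-\rho^2}+f\Big(2p-\frac{T^2}{(1+\rho)^2}\Big).\label{f2b}
\end{align}
Let
\[
\nu_1=\EE[Z_1-t\mid Z_1\geq t,\,Z_2=t]=(1-\rho^2)p/q+(1-\rho)T.
\]
Monotone likelihood ratios give $\nu_1\leq\nu$, $\mu\leq\nu$ and $f\geq0$. By \eqref{f}, $f=\rho(1-w)-q(\nu-\nu_1)\leq\rho(1-w)$. For fixed $\rho$,
\[
\partial_T\log p=-\frac{2\nu}{1+\rho},\qquad \partial_T\log z=\frac{2(\nu_1-\nu)}{1+\rho},\qquad \partial_T\nu=1-2w+q\nu_1 .
\]
At $T=0$, with $\rho=-\cos\vartheta$ and $\pi/2\leq\vartheta<\pi$,
\[
p=\frac1{\vartheta\sin\vartheta},\qquad z=\frac{\pi\sin\vartheta}{2\vartheta},\qquad n=w=w_0:=\frac{\pi\sin^2(\vartheta/2)}{\vartheta^2}.
\]
Thus $z\leq\pi\sin\vartheta/(2\vartheta)\leq1$ for all $T\geq0$. It follows that $\nu_1\geq(1-\rho)\nu$ and
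\[
1-(1+\rho)w\leq\partial_T\nu\leq1-w.
\]
Hence $\partial_Tw=q\,\partial_T\nu-\nu(1-\partial_T\nu)/(1+\rho)\leq0$ whenever $w\geq1/2$, and so $w\leq\max\{1/2,w_0\}$. Note that $w_0$ decreases in $\rho$, with values $2/\pi$ at $0$ and $0.537\ldots$ at $1/2$.

\emph{The case $\rho<1/2$.} We have $n+w>1$ at $T=0$. This persists for all $T>0$, because $n+w=1$ would imply $w\leq1/2$ and
\[
\frac{1+\rho}\nu\,\partial_T(n+w)=\Big(3+\frac wn\Big)\partial_T\nu-1>\frac{(3-2w)(1-\frac32w)}{1-w}-1\geq0 .
\]
Consequently $\partial_T(p\nu^2)=2p\nu(\partial_T\nu-n)\leq0$. At $T=0$, $p\nu^2=\pi\sin^3(\vartheta/2)/(\vartheta^3\cos(\vartheta/2))$. This increases in $\vartheta$, by the product formulae for sine and cosine, and it is less than $1/2$ at $\vartheta=2\pi/3$. So the first two terms of \eqref{f2b} are nonnegative. Moreover, $f\leq\rho\min\{1,n\}$ gives $d\nu^2\geq n$ and $fT^2/(1+\rho)^2\leq\rho n$. Hence $f''\geq0$.

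\emph{The case $\rho\geq1/2$.} Here $z\leq0.65$ and $w\leq0.54$, so $f'=1-2w+dw^2/z$ is positive wherever $d\geq0.4$. By Lemma \ref{lem:chi}, $s/\nu^2\leq1/(1+2s)<0.58$. Thus $f$ cannot decrease through values slightly above $s$. Since $f(1)=s$, we get $f\leq s$ and $0.42\leq d\leq1$. By \eqref{f2a},
\[
\frac{(1+\rho)f''}{p\nu^2}\geq8-\frac{6T}\mu-\frac{(1+\rho)(1+2z)}{\mu^2}-\Big[2(1+d)(1+\rho)p-\frac{d\rho}{1-\rho}\Big].
\]
The function $\sin\vartheta/\vartheta$ is concave in $\rho$, since its $\rho$-derivative is $-2\sum_{i\geq1}(i^2\pi^2-\vartheta^2)^{-1}$. Its tangent at $\rho=1/2$ gives $(1+\rho)(1+2z)\leq3.45$.

If $p$ is replaced by its value at $T=0$, then with $y=\tan(\vartheta/2)$ the square bracket is at most
\[
\frac3\pi(1+d)y-\frac d2(y^2-1)\leq\frac{9(1+d)^2}{2\pi^2d}+\frac d2\leq2.4 .
\]
Since $\partial_T\log p\leq-\mu=\partial_T\log m$, the actual bracket is at most $2.4m\sqrt{\pi/2}\leq3.01m$. Using $\mu\leq(1+\mu^2)/2$ and $\mu^2\geq s+2s^2$, we conclude that
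\begin{align*}
\frac{\mu^2(1+\rho)f''}{p\nu^2}&\geq2\mu^2+(1-s)(6-3.01\mu)-3.45\\
&\geq1.045-4s+2.495s^2+3.01s^3>0.02 .
\end{align*}
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:cor}}
For $t=0$ see \cite[Theorem 3]{BKS}. Let $t<0$, and suppose that $g_t$ is absolutely monotone. Let $\sigma^2(\rho)$ be the conditional variance of $Z_1$. The mark variogram $\sigma^2-f$ has derivative $-1$ at $\rho=1$ \cite[proof of Theorem 4]{BKS}. Hence $g_t'(1-)=1/s$, and $g_t'$ is bounded in the unit disc.

In the disc, $Q$ and $1/P$ are bounded, and so is
\[
\big(P(\sigma^2+\nu^2)\big)'=2(1-\rho^2)\varphi_2-2(1-\rho)tQ .
\]
Therefore $f'=p(\nu^2-f)+O(1)$ and $(\sigma^2)'=p(\nu^2-\sigma^2)+O(1)$. As $\rho\to-1$ in the disc, this gives
\[
g_t'=p\,\frac{\nu^2(1-g_t)}{\sigma^2}+O(1),\qquad \frac{\nu^2(1-g_t)}{\sigma^2}\to\frac{2t^2}v\neq0 .
\]
But $|p|\to\infty$ along the circle $\Re(1+\rho)^{-1}=1$, a contradiction.

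Now suppose that $g_t$ is absolutely monotone along a sequence $t\downarrow0$. These functions are probability generating functions, and they converge on $[0,1]$ to the probability generating function $g_0$. So their coefficients converge in $\ell^1$, and $g_t(-1)\to g_0(-1)$. However, $g_t(-1)=0$ for $t>0$ by \eqref{dens}, whereas the formula in \cite[Theorem 3]{BKS} gives $g_0(-1)=(8-3\pi)/(16-3\pi)\neq0$. \qed

\end{document}
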